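\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lipb}{\operatorname{Lip}_b}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[An elementary proof of tensorization]{An elementary proof of tensorization for gradient bounds and reverse functional inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
F.~Baudoin, M.~Gordina and R.~Sarkar proved that gradient bounds, reverse Poincar\'e inequalities and reverse logarithmic Sobolev inequalities pass from Markov kernels on length spaces to their tensor product, with no loss in the constant. Their proof rests on three duality theorems. We give a short self-contained proof that uses no optimal transport and no Harnack inequality. The two reverse inequalities are obtained together by applying the hypothesis to the marginals of the test function. The gradient bound follows from a two-point inequality applied in one variable at a time. The spaces need not be complete or locally compact.
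\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns three pointwise estimates for a Markov kernel $P$. The gradient bound controls $|\nabla Pf|$ by an average of $|\nabla f|$, while the reverse Poincar\'e and reverse logarithmic Sobolev inequalities control it by the variance and by the entropy of $f$. Baudoin, Gordina and Sarkar \cite[Theorem~2.1]{BGS} showed that each of them is stable under products of length spaces, with a constant independent of the number of factors. They deduced dimension-independent estimates for a range of hypoelliptic diffusions.

The proof in \cite{BGS} translates each inequality into an equivalent statement, tensorizes that statement, and translates back. For the gradient bound it uses Kuwada's duality with Wasserstein contraction \cite{Kuwada2010, Kuwada2013}, which relies on Kantorovich duality, optimal couplings and the Hamilton--Jacobi theory of the Hopf--Lax semigroup. For the reverse inequalities it uses two theorems of Baudoin and Eldredge \cite{BE}, which relate them to Hellinger--Kantorovich contraction and to Wang's Harnack inequality. A direct argument is known for the $L^1$ gradient bound in smooth settings, see \cite{Zhang} and \cite[Section~4.1]{BGS}. It depends on the identity $|\nabla f|^2=\sum_i|\nabla_i f|^2$, which fails in both directions for slopes of Lipschitz functions.

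The proof below uses none of these theorems. Its only tools are the mean value inequality on an interval and standard facts about integrals. For the reverse inequalities no translation is needed. The $i$-th partial slope of $Pf$ is controlled by the variance or entropy of the $i$-th marginal of $f$, and these quantities add up to at most the variance or entropy of $f$. The bounds are continuous in the base point, which makes up for the missing identity. For the gradient bound we show that $P$ preserves inequalities of the form $f(w)\le g(z)+\lambda d(z,w)^q$, up to a factor in $\lambda$, and we apply this in each variable.

The last step is closely related to earlier work. The preservation property, Lemma~\ref{lem:twopoint}, is the commutation of $P$ with the Hopf--Lax semigroup. Both the property and the idea of interpolating along a curve come from Kuwada \cite[proof of Proposition~3.7]{Kuwada2010}. It was singled out by Bakry, Gentil and Ledoux \cite[Sections~4 and~5]{BGL}, who also noted that a short-time expansion recovers the gradient bound. Smoothing in time appears in \cite[proof of Theorem~8.12]{LMS} and \cite[Proposition~2.10]{LS}, where it is applied after the Hamilton--Jacobi inequality has been established. Here we smooth first, and that inequality then follows in a few lines from the triangle inequality. This lets us prove Lemma~\ref{lem:twopoint} in full with no regularity theory. Iterating over the variables is the usual way to tensorize infimum-convolution inequalities \cite{Maurey}, and it is applied to Wang's inequality in \cite{BGS}.

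Section~\ref{sec:main} contains the setting, the theorem and its complete proof. Section~\ref{sec:examples} gives two examples, not needed for the proof, which explain the separate treatment of the gradient bound and the range of its exponent.

\section{Tensorization on products of length spaces}\label{sec:main}

Let $(X,d)$ be a separable length space, and write $\Lipb(X)$ for the bounded Lipschitz functions on $X$. The \emph{slope} of a function $f:X\to\R$ is
\[
|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},
\]
with the value $0$ if $X$ is a single point. It is a Borel function when $f$ is continuous. Given a Markov kernel $P$ on $X$, put $Pf(x)=\int f(z)P(x,dz)$. The three inequalities, with a constant $C>0$, are the following.
\begin{enumerate}
\item \emph{Gradient bound:} for every $f\in\Lipb(X)$,
\begin{equation}\label{eq:GB}
|\nabla Pf|\le C\,(P|\nabla f|^p)^{1/p}. \tag{$\operatorname{GB}_p$}
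\end{equation}
\item \emph{Reverse Poincar\'e inequality:} for every $f\in\Lipb(X)$,
\begin{equation}\label{eq:RP}
|\nabla Pf|^2\le C\,\bigl(P(f^2)-(Pf)^2\bigr). \tag{RPI}
\end{equation}
\item \emph{Reverse logarithmic Sobolev inequality:} for every positive $f\in\Lipb(X)$,
\begin{equation}\label{eq:RLS}
Pf\,|\nabla\log Pf|^2\le C\,\bigl(P(f\log f)-Pf\log Pf\bigr). \tag{RLSI}
\end{equation}
\end{enumerate}

Now let $(X_i,d_i)$, $1\le i\le n$, be separable length spaces with Markov kernels $P_i$. On $X=X_1\times\cdots\times X_n$ we use the metric and the kernel
\[
d(x,y)^2=\sum_{i=1}^n d_i(x_i,y_i)^2,\qquad P(x,\cdot)=\bigotimes_{i=1}^n P_i(x_i,\cdot).
\]
The following is \cite[Theorem~2.1]{BGS}, without the assumptions of completeness and local compactness.

\begin{theorem}\label{thm:main}
Let $1\le p\le 2$. If each $P_i$ satisfies \eqref{eq:GB} with a constant $C_i$, then $P$ satisfies \eqref{eq:GB} with the constant $C=\max_i C_i$. The same statement holds for \eqref{eq:RP} and for \eqref{eq:RLS}.
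\end{theorem}

In the proof we may take $C_i=C$ for all $i$. For a function $f$ on $X$, we write $|\nabla_i f|$ for its slope in the $i$-th variable, the other variables being fixed. If $f$ is bounded and Borel, $T_if$ denotes the result of applying $P_i$ in the $i$-th variable. By Fubini's theorem the operators $T_i$ commute and their product is $P$.

We use the mean value inequality in the following form: if $\varphi$ is continuous on $[\alpha,\beta]$, then
\begin{equation}\label{eq:mvi}
\begin{gathered}
\liminf_{h\downarrow0}\frac{\varphi(s+h)-\varphi(s)}{h}\ge -K\ \text{ for all } s\in[\alpha,\beta)\\
\text{implies}\quad \varphi(\alpha)\le\varphi(\beta)+K(\beta-\alpha).
\end{gathered}
\end{equation}
In particular, if a function $g$ on a metric space satisfies $|\nabla g|\le K$ along a rectifiable curve $\gamma$ from $x$ to $y$, then
\begin{equation}\label{eq:curve}
|g(y)-g(x)|\le K\operatorname{length}(\gamma).
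\end{equation}
Indeed, $g$ is continuous wherever its slope is finite, so \eqref{eq:mvi} applies to $\pm g\circ\gamma$ with $\gamma$ parametrized by arc length.

\subsection{Marginals and the reverse inequalities}

For a probability measure $\mu$ write $\mu(f)=\int f\,d\mu$ and
\[
R_\mu(f)=\mu(f)^k\,\bigl(\mu(\Phi(f))-\Phi(\mu(f))\bigr).
\]
Here $k=0$ and $\Phi(r)=r^2$ in the case of \eqref{eq:RP}, while $k=1$ and $\Phi(r)=r\log r$ in the case of \eqref{eq:RLS}. Since $|\nabla\log g|=|\nabla g|/g$ for positive $g$, both inequalities take the form
\begin{equation}\label{eq:reverse}
|\nabla Pf|(x)^2\le C\,R_{P(x,\cdot)}(f).
\end{equation}
The first lemma is classical. It expresses the orthogonality of Hoeffding's projections \cite{Hoeffding} and the subadditivity of Shannon's entropy.

\begin{lemma}\label{lem:marginals}
Let $\mu=\mu_1\otimes\cdots\otimes\mu_n$ be a product of probability measures, and let $f$ be a bounded Borel function on $X$ with $\inf f>0$. Let $f_i$ be the function of the $i$-th variable obtained by integrating out all the others. Then $\sum_i R_{\mu_i}(f_i)\le R_\mu(f)$.
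\end{lemma}

\begin{proof}
By homogeneity assume $\mu(f)=1$, so that $\mu_i(f_i)=1$ for all $i$. The functions $f_i-1$ are the projections of $f-1$ onto mutually orthogonal subspaces of $L^2(\mu)$, so the case $\Phi(r)=r^2$ is Bessel's inequality. In the other case, $a\log(a/b)\ge a-b$ gives
\[
R_\mu(f)-\sum_i R_{\mu_i}(f_i)=\int f\log\frac{f}{f_1\cdots f_n}\,d\mu\ge\int(f-f_1\cdots f_n)\,d\mu=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:partial}
Let $g:X\to\R$, and suppose that $|\nabla_i g|\le h_i$ on $X$ for continuous functions $h_1,\dots,h_n$. Then $|\nabla g|^2\le\sum_i h_i^2$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and $\varepsilon>0$. Travel from $x$ to $y$ by moving the coordinates in turn, the $i$-th one along a curve of length at most $(1+\varepsilon)d_i(x_i,y_i)$. This path stays within $(1+\varepsilon)d(x,y)$ of $x$, so $h_i\le h_i(x)+\varepsilon$ on it when $y$ is close to $x$. By \eqref{eq:curve},
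\[
|g(y)-g(x)|\le(1+\varepsilon)\sum_i\bigl(h_i(x)+\varepsilon\bigr)\,d_i(x_i,y_i).
\]
Apply the Cauchy--Schwarz inequality, divide by $d(x,y)$, and let $y\to x$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \eqref{eq:RP} and \eqref{eq:RLS}]
We first check that $T_i$ maps $\Lipb(X)$ into itself. If $\psi\in\Lipb(X_i)$ and $|\psi|\le1$, the hypothesis applied to $\psi+2$ gives $|\nabla P_i\psi|^2\le 10C$. So for $f\in\Lipb(X)$, by \eqref{eq:curve}, $T_if$ is $\sqrt{10C}\,\|f\|_\infty$-Lipschitz in the $i$-th variable. In the other variables it inherits the Lipschitz constant of $f$.

It suffices to prove \eqref{eq:reverse} when $\inf f>0$. For \eqref{eq:RP} we can add a constant to $f$, and for \eqref{eq:RLS} we can replace $f$ by $f+\varepsilon$ and let $\varepsilon\to0$.

Fix $x\in X$, put $\mu_i=P_i(x_i,\cdot)$, and let $f_i\in\Lipb(X_i)$ be the marginals from Lemma~\ref{lem:marginals}. When only the $i$-th coordinate of $x$ is allowed to vary, $Pf$ coincides with $P_if_i$. The hypothesis on $P_i$ therefore gives
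\[
|\nabla_iPf|(x)^2\le C\,R_{\mu_i}(f_i)=:h_i(x)^2.
\]
As a function of $x$,
\[
h_i^2=C\,(Pf)^k\bigl(T_i(\Phi(F_i))-\Phi(Pf)\bigr),\qquad\text{where } F_i=\Bigl(\prod_{j\ne i}T_j\Bigr)f.
\]
This is continuous, because each $T_j$ preserves $\Lipb(X)$ and $\Phi$ is Lipschitz on $[\inf f,\sup f]$. Lemmas~\ref{lem:partial} and~\ref{lem:marginals} now yield
\[
|\nabla Pf|(x)^2\le C\sum_iR_{\mu_i}(f_i)\le C\,R_{P(x,\cdot)}(f).\qedhere
\]
\end{proof}

\subsection{A two-point inequality and the gradient bound}

Let $p>1$ and $1/p+1/q=1$. On any metric space, define for $t>0$
\begin{equation}\label{eq:cost}
c_t(z,w)=\frac{d(z,w)^q}{q\,t^{q-1}}=\sup_{b\ge0}\Bigl(b\,d(z,w)-t\,\frac{b^p}{p}\Bigr),
\end{equation}
and for a bounded function $f$ put
\[
S_tf(z)=\sup_w\,\bigl(f(w)-c_t(z,w)\bigr).
\]
Then $f\le S_tf\le\sup f$, and $S_tf(z)$ is nondecreasing in $t$ and lower semicontinuous in $z$. The second expression in \eqref{eq:cost} and the triangle inequality give $c_{s+h}(z,\xi)\le c_h(z,w)+c_s(w,\xi)$. Hence
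\begin{equation}\label{eq:triangle}
S_sf(w)\le S_{s+h}f(z)+c_h(z,w)\qquad\text{for all } z,w\text{ and all } s,h>0.
\end{equation}

\begin{lemma}\label{lem:twopoint}
Let $P$ be any Markov kernel on a separable length space that satisfies \eqref{eq:GB} with a constant $C$. Let $\lambda>0$, and let $f,g$ be bounded Borel functions such that
\[
f(w)\le g(z)+\lambda\,d(z,w)^q\quad\text{for all } z,w.
\]
Then
\[
Pf(y)\le Pg(x)+C^q\lambda\,d(x,y)^q\quad\text{for all } x,y.
\]
\end{lemma}

\begin{proof}
Multiplying $f$ and $g$ by a constant, we may assume $\lambda=1/q$, so that $S_1f\le g$. Fix $0<\varepsilon<1/2$ and a smooth probability density $\rho$ with compact support in $(0,\varepsilon)$, and set
\[
v_s(z)=\int_0^\infty S_\sigma f(z)\,\rho(\sigma-s)\,d\sigma,\qquad s>0.
\]
Then $f\le v_\varepsilon$ and $v_{1-\varepsilon}\le g$. The first two derivatives of $v_s(z)$ in $s$ are bounded uniformly in $(s,z)$, so $(v_{s+h}-v_s)/h\to\partial_sv_s$ uniformly as $h\to0$.

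Averaging \eqref{eq:triangle} gives $v_s(w)\le v_{s+h}(z)+c_h(z,w)$. The choice $h=d(z,w)$ shows that $v_s$ is Lipschitz. For $a>0$ and $w\ne z$ close to $z$, the choice $h=d(z,w)/a$ gives
\[
v_{s-h}(z)-h\,\frac{a^q}{q}\le v_s(w)\le v_{s+h}(z)+h\,\frac{a^q}{q}.
\]
Subtract $v_s(z)$, divide by $h$ and let $w\to z$. We obtain $a|\nabla v_s|\le\partial_sv_s+a^q/q$ for every $a>0$, and therefore $|\nabla v_s|^p/p\le\partial_sv_s$. By \eqref{eq:GB} and Young's inequality, for every $\ell>0$,
\begin{equation}\label{eq:young}
\ell\,|\nabla Pv_s|\le C\ell\,(P|\nabla v_s|^p)^{1/p}\le P\partial_sv_s+\frac{(C\ell)^q}{q}.
\end{equation}
In particular each $Pv_s$ is continuous. So is $P\partial_sv_s$, which is the uniform limit of $(Pv_{s+h}-Pv_s)/h$.

Let $\ell>d(x,y)/(1-2\varepsilon)$, and choose an $\ell$-Lipschitz curve $(\gamma_s)_{\varepsilon\le s\le1-\varepsilon}$ from $y$ to $x$. The function $\varphi(s)=Pv_s(\gamma_s)$ is continuous, and
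\[
\frac{\varphi(s+h)-\varphi(s)}{h}=P\Bigl(\frac{v_{s+h}-v_s}{h}\Bigr)(\gamma_{s+h})+\frac{Pv_s(\gamma_{s+h})-Pv_s(\gamma_s)}{h}.
\]
As $h\downarrow0$, the first term tends to $P\partial_sv_s(\gamma_s)$, and the second has lower limit at least $-\ell|\nabla Pv_s|(\gamma_s)$. By \eqref{eq:young} and \eqref{eq:mvi},
\[
Pf(y)\le\varphi(\varepsilon)\le\varphi(1-\varepsilon)+\frac{(C\ell)^q}{q}\le Pg(x)+\frac{(C\ell)^q}{q}.
\]
It remains to let $\varepsilon\to0$ and $\ell\to d(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \eqref{eq:GB}]
Suppose first that $1<p\le2$, so that $q\ge2$. Let $f\in\Lipb(X)$ be $L$-Lipschitz with $L>0$, and let $t>0$. For positive weights $\theta_i$ with sum $1$, Jensen's inequality gives $d(z,w)^q\le\sum_i\theta_i^{1-q/2}d_i(z_i,w_i)^q$. Hence, for all $z,w\in X$,
\[
f(w)\le S_tf(z)+\sum_i\lambda_i\,d_i(z_i,w_i)^q,\qquad\lambda_i=\frac{\theta_i^{1-q/2}}{q\,t^{q-1}}.
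\]
Freeze all coordinates of $z$ and $w$ except the first, and apply Lemma~\ref{lem:twopoint} to $P_1$, absorbing the constant terms with $i\ne1$ into $g$. We get the same inequality with $f$, $S_tf$, $\lambda_1$ replaced by $T_1f$, $T_1S_tf$, $C^q\lambda_1$. Doing this for each coordinate in turn, we arrive at
\[
Pf(y)\le PS_tf(x)+C^q\sum_i\lambda_i\,d_i(x_i,y_i)^q.
\]
For fixed $x\ne y$, let $\theta_i\to d_i(x_i,y_i)^2/d(x,y)^2$. The terms with $x_i=y_i$ vanish throughout, and the sum tends to $c_t(x,y)$. Thus
\begin{equation}\label{eq:product}
Pf(y)\le PS_tf(x)+C^q\,c_t(x,y).
\end{equation}

Put $G_t=(S_tf-f)/t\ge0$. If $d(z,w)>(qL)^{p-1}t$, then $c_t(z,w)>L\,d(z,w)$, so such points $w$ can be left out of the supremum defining $S_tf(z)$. For the remaining $w\ne z$, use \eqref{eq:cost} with $b=|f(w)-f(z)|/d(z,w)$ to get
\[
G_t(z)\le\frac1p\,\sup_{0<d(z,w)\le(qL)^{p-1}t}\ \frac{|f(w)-f(z)|^p}{d(z,w)^p}.
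\]
So $G_t\le L^p/p$ and $\limsup_{t\downarrow0}G_t\le|\nabla f|^p/p$.

Now fix $a>0$ and take $t=C\,d(x,y)/a$. Then \eqref{eq:product} reads $Pf(y)-Pf(x)\le t\,(PG_t(x)+a^q/q)$, and Fatou's lemma for the fixed measure $P(x,\cdot)$ gives
\[
\limsup_{y\to x}\frac{Pf(y)-Pf(x)}{d(x,y)}\le\frac Ca\Bigl(\frac{P|\nabla f|^p(x)}{p}+\frac{a^q}{q}\Bigr).
\]
The same bound holds for $-f$. The infimum of the right-hand side over $a>0$ is $C(P|\nabla f|^p(x))^{1/p}$, which proves \eqref{eq:GB}.

Finally, let $p=1$. By Jensen's inequality each $P_i$ satisfies $(\operatorname{GB}_r)$ with the constant $C$ for every $r\in(1,2]$, and hence so does $P$. Since $|\nabla f|$ is bounded, we can let $r\downarrow1$.
\end{proof}

\section{Examples}\label{sec:examples}

In both examples $X_i=\R$, and $f(z)=\min\{|z|,1\}$ on $\R^n$.

\subsection{Partial slopes of Lipschitz functions}
At the origin $\sum_i|\nabla_if|^2=n$, while $|\nabla f|=1$. In the other direction, both partial slopes of $g(z)=\min\{|z_1|,|z_2|,1\}$ vanish at the origin of $\R^2$, while $|\nabla g|(0)=1/\sqrt2$. Thus continuity cannot be dropped from Lemma~\ref{lem:partial}. Moreover, even when each $P_i$ is the identity, \eqref{eq:GB} cannot be obtained by adding up the partial slopes at a single point.

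\subsection{Exponents larger than two}
Let $P_i(x,\cdot)=\frac12(\delta_0+\delta_x)$. Since $|\nabla P_i\psi|=\frac12|\nabla\psi|$ and $P_i|\nabla\psi|^p\ge\frac12|\nabla\psi|^p$, this kernel satisfies \eqref{eq:GB} with the constant $2^{-1/q}$ for every $p>1$. For $y=(r,\dots,r)/\sqrt n$ with $0\le r\le1$ we have $Pf(y)=r\,\mathbb{E}\sqrt{B_n/n}$, where $B_n$ is binomial with parameters $n$ and $\frac12$. As $|\nabla f|\le1$, any constant in \eqref{eq:GB} for $P$ is at least $\mathbb{E}\sqrt{B_n/n}$, which tends to $2^{-1/2}$ as $n\to\infty$. This limit exceeds $2^{-1/q}$ when $p>2$, so Theorem~\ref{thm:main} does not extend to any such exponent.

\end{document}
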